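\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{problem}{Problem}[section]
\newcommand{\mad}{\mathrm{mad}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{A short proof of the acyclic edge coloring bound\\ for sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An edge coloring is acyclic if it is proper and every cycle receives at least
three colors. It is known that $\Delta(G)+2$ colors suffice for such a coloring
when the maximum average degree of $G$ is below $4$. We give a short,
self-contained proof. The main new step shows that, in a minimal
counterexample, a vertex of degree three next to a vertex of degree at most
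four can draw all the charge it needs from a single neighbor. The bound
$\Delta(G)+1$ for maximum average degree below $3$ follows in a few more lines.
\end{abstract}

\section{Introduction}

Graphs are finite and simple. We write $d(v)$ for the degree of a vertex $v$,
$N(v)$ for its set of neighbors, and $\Delta(G)$ for the maximum degree of $G$.
A \emph{$t$-vertex}, \emph{$t^+$-vertex} or \emph{$t^-$-vertex} has degree
exactly $t$, at least $t$ or at most $t$, and $n_t(v)$ counts the $t$-vertices
in $N(v)$. Put $[k]=\{1,\dots,k\}$.

A proper edge coloring is \emph{acyclic} when no cycle uses only two colors.
The fewest colors in such a coloring of $G$ is its \emph{acyclic chromatic
index} $\chi'_a(G)$. Alon, McDiarmid and Reed \cite{AMR} bounded $\chi'_a(G)$
linearly in $\Delta(G)$. After a series of improvements, Kirousis, Livieratos
and Singh \cite{KLS} reached $\lceil 3.142(\Delta(G)-1)\rceil+1$.
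Fiam\v{c}\'{\i}k \cite{F}, and later Alon, Sudakov and Zaks \cite{ASZ},
proposed a much stronger bound.

\begin{conjecture}\label{conj}
Every graph $G$ satisfies $\chi'_a(G)\le\Delta(G)+2$.
\end{conjecture}

The known cases include graphs of maximum degree at most four \cite{BC4,WSW},
$2$-degenerate graphs \cite{BC2}, and graphs in which every edge meets a
$3^-$-vertex \cite{ABK}.

The \emph{maximum average degree} $\mad(G)$ is the largest value of
$2|E(H)|/|V(H)|$ over nonempty subgraphs $H$ of $G$. For $\mad(G)<4$,
Basavaraju and Chandran \cite{BC} obtained the bound $\Delta(G)+3$. Hou
\cite{Hou} proved the two theorems below. The first was found independently by
Wang and Sheng \cite{WS} and proved again by Wang and Zhang \cite{WZ}. Our
purpose is to give it a simpler proof.

\begin{theorem}\label{thm4}
If $\mad(G)<4$, then $\chi'_a(G)\le\Delta(G)+2$.
\end{theorem}

\begin{theorem}\label{thm3}
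If $\mad(G)<3$, then $\chi'_a(G)\le\Delta(G)+1$.
\end{theorem}

Euler's formula turns these into statements about planar graphs.

\begin{corollary}
A planar graph $G$ has $\chi'_a(G)\le\Delta(G)+2$ if it has no triangle, and
$\chi'_a(G)\le\Delta(G)+1$ if its girth is at least six.
\end{corollary}

As in \cite{BC,Hou,WZ}, we study a minimal counterexample and then discharge.
No outside result is used. The proof is shorter than those of \cite{Hou,WZ} in
three places. (We know \cite{WS} only through its citation in \cite{WZ}.)

\begin{itemize}
\item When a $3$-vertex is adjacent to a $4$-vertex, the earlier proofs analyze
both of its other neighbors, and each of them pays $\frac12$. We show that one
of them has four neighbors of degree at least four, so it can pay everything
(Lemma~\ref{three}). This makes the degree estimates and case analysis at the
other neighbor unnecessary.
\item At a neighbor of $2$-vertices, we delete all of those $2$-vertices,
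exchange two colors, and put them back. One surviving path shows that they can
all be put back, so no bichromatic cycles have to be repaired
(Lemma~\ref{two}).
\item At a $5$-vertex, we delete the vertex and choose its five colors afresh.
This is a small problem about four pairs in a set of seven colors, and no other
edge is recolored (Lemma~\ref{five}).
\end{itemize}

\section{Properties of $k$-critical graphs}

From now on a \emph{coloring} is an acyclic edge coloring with colors from
$[k]$. A graph is \emph{$k$-critical} if it has no coloring but all its proper
subgraphs do. When $k\ge\Delta(G)$, a coloring extends to a pendant edge, so a
$k$-critical graph $G$ has minimum degree at least two.

Call a vertex of $G$ \emph{small} if it is a $3^-$-vertex, \emph{big} if it is
a $4^+$-vertex, and \emph{rich} if it has at least four big neighbors. Degrees
always refer to $G$.

Given a coloring of a subgraph, let $F(x)$ be the set of colors at $x$ and let
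$C(x)=[k]\setminus F(x)$. We say that $x$ \emph{sees} the colors of $F(x)$ and
\emph{misses} those of $C(x)$. For $a\ne b$, an \emph{$(a,b)$-path} is a
maximal path with colors alternately $a$ and $b$; it \emph{joins} its two ends.
Suppose that $x,y$ are distinct neighbors of a deleted vertex $u$. Colors
$a\in C(x)$ and $b\in C(y)$ \emph{clash} if $a=b$ or an $(a,b)$-path joins $x$
and $y$. Such a path has at least two edges, and it forces $x$ to see $b$ and
$y$ to see $a$.

The following three facts are standard; see \cite{BC2,BC}. We use the first two
without comment.

\begin{fact}
A vertex that misses $a$ or $b$ is an end of exactly one $(a,b)$-path, which is
trivial if the vertex misses both.
\end{fact}

\begin{fact}
Let a subgraph of $G-u$ be colored, and give each of some edges $ux$ a color
from $C(x)$. The result is a coloring if and only if no two of the new colors
clash.
\end{fact}

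\begin{fact}\label{swap}
Let $vx_1,vx_2$ have colors $1,2$, and suppose that $F(x_i)\cap F(v)=\{i\}$ for
$i=1,2$. Exchanging the colors of these two edges gives a coloring. If
$a\in C(v)$, if $y$ misses $1$ and $2$, and if the $(1,a)$-path from $y$ ended
at $v$, then after the exchange it ends at $x_1$.
\end{fact}

\noindent
Indeed, a new bichromatic cycle would have both its colors in $F(v)$ and would
pass through $x_1$ or $x_2$, which is impossible. The path from $y$ simply
loses its last edge.

We start with $2$-vertices. The first lemma is known, with essentially this
proof; see \cite[Lemma 2.2]{Hou} and \cite[Lemma 3]{WZ}.

\begin{lemma}\label{basic}
Let $k\ge\Delta(G)+r$ with $r\ge1$, and let $N(u)=\{v,w\}$. Suppose that a
coloring of a subgraph of $G-u$ does not extend to $uv$ and $uw$. Then
$C(w)\subseteq F(v)$, and an $(a,j)$-path joins $v$ and $w$ for all $a\in C(w)$
and $j\in C(v)$. The colors of $C(w)$, of which there are at least $r+1$, lie
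on edges from $v$ to $(r+2)^+$-vertices.
\end{lemma}

\begin{proof}
Both $C(v)$ and $C(w)$ have at least $r+1\ge2$ colors. If $a\in C(w)\cap C(v)$,
then $a$ at $w$ does not clash with any other color of $C(v)$, and the coloring
extends. So the two sets are disjoint, and every clash comes from a path. For
$a\in C(w)$, the neighbor of $v$ along color $a$ therefore sees $a$ and all of
$C(v)$.
\end{proof}

The next statement is a reformulation of \cite[Lemmas 2.2 and 2.6]{Hou}; see
also \cite[Lemma 3]{WZ}. The idea of choosing among three exchanges is taken
from those proofs.

\begin{lemma}\label{two}
Let $G$ be $k$-critical with $k\ge\Delta(G)+2$, and let $v$ be adjacent to a
$2$-vertex. Then either $v$ is rich, or $v$ has exactly three big neighbors and
$n_3(v)\ge2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{basic}, every neighbor of a $2$-vertex has at least three big
neighbors, and so is itself big. Suppose that $v$ has exactly three big
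neighbors $x_1,x_2,x_3$ and that $n_3(v)\le1$. Let $D$ be the set of
$2$-vertices adjacent to $v$, and take $u\in D$ with $N(u)=\{v,w\}$. Color
$G-u$, with $vx_i$ colored $i$, and put $T=\{1,2,3\}$. Lemma~\ref{basic} gives
$C(w)=T$.

\step{Claim.} \emph{For all $i\in T$ and $j\notin T$, the graph $G-u-v$
contains an $(i,j)$-path $P_{ij}$ joining $x_i$ and $w$.}

\smallskip
For $j\in C(v)$ this is Lemma~\ref{basic}. Otherwise $j$ is the color of an
edge $vx$ with $x$ small. It is enough to recolor $vx$ with some $j'\in C(v)$
and apply Lemma~\ref{basic} again, since this changes nothing in $G-u-v$.

A color $p\ne j$ at $x$ rules out $j'$ only if $p=j'$ or a $(p,j')$-path joins
$v$ and $x$. If $p\in T$, it rules out nothing: these paths end at $w$, and
$w\ne x$ because $w$ misses $p$. If $p\in C(v)$, it rules out only itself. If
$p$ is the color of $vx'$ with $x'$ small, it rules out at most $d(x')-1$
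colors. As $n_3(v)\le1$, at most two colors are ruled out in all, while
$|C(v)|\ge3$. This proves the claim.

\medskip
Each $x_i$ thus sees all $k-3$ colors outside $T$, and hence no color of $T$
other than $i$. The paths $P_{ij}$ have big ends, so they avoid $D$. They cover
every edge at $w$ except $uw$, so $u$ is the only neighbor of $w$ in $D$.

Delete $D$. We can now exchange the colors of two of $vx_1,vx_2,vx_3$. By
Fact~\ref{swap}, a new bichromatic cycle would have to use an edge $vt$ with
$d(t)=3$, say of color $4$. If exchanging $i$ and $i'$ creates such a cycle,
then, up to the order of $i$ and $i'$, an $(i,4)$-path joins $t$ and $x_{i'}$
in $G-D-v$. Since $t$ sees only two colors there, this spoils at most two of
the three exchanges. So we may assume that $1$ and $2$ have been exchanged.

For $j\in C(v)$, the $(1,j)$-path from $w$ now ends at $x_1$. Hence we can put
$u$ back, coloring $uw$ with $1$ and $uv$ with $j$. Put the other vertices of
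$D$ back one at a time. Suppose that this fails at $u'$, where
$N(u')=\{v,w'\}$. By Lemma~\ref{basic}, $C(w')=T$ and the $(3,j)$-path from $v$
ends at $w'$ for each $j$ still missing at $v$. But that path consists of
$vx_3$ and $P_{3j}$, and it ends at $w\ne w'$. So all of $G$ gets colored, a
contradiction.
\end{proof}

We turn to $3$-vertices. The coloring pattern (\ref{pattern}) below was found
in \cite[Lemma 2.5]{Hou} and \cite[Lemma 6]{WZ}, where it is used to give $y$
three big neighbors. We derive it more directly and then find a fourth.

\begin{lemma}\label{three}
Let $G$ be $k$-critical with $k\ge\Delta(G)+2$. A $3$-vertex that has a
neighbor of degree at most four also has a rich neighbor.
\end{lemma}

\begin{proof}
Let $N(u)=\{v,y,z\}$ with $d(v)\le4$. Color $G-uv$ and then delete $u$. Put
$T=F(v)$ and $A=C(v)$. Then $|T|\le3$, and each of $A,C(y),C(z)$ has at least
three colors. A \emph{triple} lists missing colors for $uv,uy,uz$, in this
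order. In every coloring of $G-u$, every triple contains a clash.

For $i\in T$, let $x_i$ be the neighbor of $v$ along color $i$. If $x_i$ sees
all of $A$, then it sees no other color of $T$, because $|A|\ge k-3$. So
Fact~\ref{swap} applies to any two such neighbors. Say that $b\in C(y)\cap T$
is \emph{tied to $v$} if an $(a,b)$-path joins $y$ and $v$ for every $a\in A$.
In that case $x_b$ and $y$ see all of $A$, so $C(y)=T$ and $|T|=3$.

\step{Claim 1.} \emph{$A$ meets $C(y)$ or $C(z)$.}

\smallskip
Otherwise $C(y)=C(z)=T=\{1,2,3\}$, say. Fix $a\in A$. For distinct $b,c\in T$,
the triple $(a,b,c)$ shows that the $(a,b)$-path from $v$ ends at $y$ or the
$(a,c)$-path from $v$ ends at $z$. If one of the three paths does not end at
$y$, then the other two end at $z$, and hence so does the first. Thus the
$(a,1)$-, $(a,2)$- and $(a,3)$-paths from $v$ have a common end, $y$ or $z$. In
particular, every $x_i$ sees all of $A$. Exchange the colors of $vx_1$ and
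$vx_2$. The three paths must again have a common end. But the $(a,3)$-path is
unchanged, and by Fact~\ref{swap} the $(a,1)$-path no longer reaches its old
end.

\step{Claim 2.} \emph{If $b\in C(y)$ and $c\in A\cap C(z)$ do not clash, then
$b$ is tied to $v$.}

\smallskip
For $a\in A\setminus\{b,c\}$, the clash in $(a,b,c)$ must be between $a$ and
$b$. So $b\in T$, and an $(a,b)$-path joins $y$ and $v$ for every
$a\in A\setminus\{c\}$. Suppose that this fails for $a=c$. For each
$c'\in C(z)\setminus\{b,c\}$, the triple $(c,b,c')$ then gives a $(b,c')$-path
joining $y$ and $z$. Hence $z$ sees $b$ and $y$ sees $c'$. Also $c'\notin A$,
as the path does not end at $v$. It follows that
$C(z)\setminus\{c\}=T\setminus\{b\}$. So $y$ sees all of $T\setminus\{b\}$ and
all of $A\setminus\{c\}$, contrary to $|C(y)|\ge3$.

\step{Claim 3.} \emph{If $A$ meets $C(z)$, then at most one color of $C(y)$ is
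tied to $v$.}

\smallskip
Suppose that $1$ and $2$ are both tied, and take $c\in A\cap C(z)$. Exchange
the colors of $vx_1$ and $vx_2$. For every $a\in A$, the $(1,a)$-path from $y$
now ends at $x_1$, which sees $c$ and so is neither $v$ nor $z$. Then $(a,1,c)$
has no clash for $a\in A\setminus\{c\}$, a contradiction.

\medskip
The original colors $b$ of $uy$ and $c$ of $uz$ do not clash. If either is in
$A$, we may assume by symmetry that $c\in A$. If both are in $T$, Claim~1 lets
us assume that there is a color $c'\in A\cap C(z)$. The triple $(c',b,c)$ shows
that the $(b,c')$-path from $y$ ends at $v$, so we may replace $c$ by $c'$. In
both cases $b$ is tied to $v$ by Claim~2. Write $C(y)=T=\{1,2,3\}$ with $b=1$.

By Claims 2 and 3, both $2$ and $3$ at $y$ clash with every color of
$A\cap C(z)$ at $z$. Thus $z$ sees $2$ and $3$. It also sees $1$, since
otherwise $(c,2,1)$ has no clash. So $C(z)\subseteq A=F(y)$, and
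\begin{equation}\label{pattern}
\begin{array}{l}
\text{for $a\in A$, the $(1,a)$-path from $y$ ends at $v$;}\\[2pt]
\text{for $a\in C(z)$, the $(2,a)$- and $(3,a)$-paths from $y$ end at $z$.}
\end{array}
\end{equation}
The set $R=A\setminus C(z)$ is not empty. Otherwise $d(z)=4$ and both $2$ and
$3$ are tied to $z$, which contradicts Claim~3 with the roles of $v$ and $z$
interchanged.

For $a\in A$, let $y_a$ be the neighbor of $y$ along color $a$. By
(\ref{pattern}), every $y_a$ sees $1$. For $a\in C(z)$ it also sees $2$ and
$3$, so these $y_a$ are at least three big neighbors of $y$. If $y$ is not
rich, then $y_s$ is small for every $s\in R$, and it sees at most one color
besides $s$ and $1$.

Choose $s\in R$ so that $y_s$ sees $2$ or $3$, if this is possible. Recolor
$yy_s$ with a color $q\in\{2,3\}$ missing at $y_s$. A new bichromatic cycle
would have colors $q$ and $t$, where $t\in A\setminus\{s\}$, $y_s$ sees $t$,
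and $y_t$ sees $q$. We cannot have $t\in C(z)$: the $(q,t)$-path from $y$ ended
at $z$, and $z\ne y_s$ because $z$ sees $q$. We cannot have $t\in R$ either:
the choice of $s$ would then make $2$ or $3$, and not $t$, the third color at
$y_s$. So we still have a coloring.

Now $y$ misses both $1$ and $s$, the vertex $v$ misses both $s$ and $c$, and
the $(1,c)$-path from $y$ still ends at $v$. The triple $(s,1,c)$ has no clash,
a contradiction. Hence $y$ is rich.
\end{proof}

The last lemma is \cite[Lemma 2.7]{Hou}, with a different proof.

\begin{lemma}\label{five}
Let $G$ be $k$-critical with $k\ge\Delta(G)+2$. Every $5$-vertex has at most
three small neighbors.
\end{lemma}

\begin{proof}
Suppose that $N(v)=\{x_0,\dots,x_4\}$ with $x_1,\dots,x_4$ small, and color
$G-v$. Since $k\ge7$, we can fix a set $K$ of seven colors containing a
three-element subset $L$ of $C(x_0)$. For $1\le i\le4$, choose a pair
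$S_i\subseteq K$ containing $F(x_i)\cap K$. We look for distinct colors
$c_0\in L$ and $c_i\in K\setminus S_i$ for the edges $vx_i$. Note that $c_0$
can clash with $c_i$ only if $c_0\in S_i$ and $c_i\notin L$.

Call a choice of distinct colors $c_i\notin S_i$, with $i\ge1$, \emph{safe} if
we never have both $c_i\in S_j$ and $c_j\in S_i$. The colors of a safe choice
do not clash with each other. When $c_j$ is to be chosen, say that a color
$p\in S_j$ \emph{excludes} itself if it is unused, and excludes the unused
colors of $S_i$ if $p=c_i$ with $i\ge1$. Any unused color that is not excluded
keeps the choice safe.

\step{Claim.} \emph{For $m\in\{3,4\}$, any pairs $S_1,\dots,S_m$ in a set of
$m+2$ colors admit a safe choice from that set.}

\smallskip
As $2m>m+2$, we may assume that $S_{m-1}$ and $S_m$ share a color. It suffices
to choose $c_1,\dots,c_{m-2}$ safely outside $S_m$. Indeed, the shared color is
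then unused, so $S_{m-1}$ excludes at most three of the four unused colors, and
we can choose $c_{m-1}$. After that, the colors excluded by $S_m$ all lie in
$S_{m-1}$ if $c_{m-1}\in S_m$, and in $S_m$ otherwise. One of the three unused
colors is therefore left for $c_m$.

For $m=3$, take $c_1\notin S_1\cup S_3$. For $m=4$, take
$c_1\notin S_1\cup S_2\cup S_4$ and $c_2\notin S_2\cup S_4\cup\{c_1\}$. This
works unless $S_1,S_2,S_4$ partition the six colors. In that event take
$c_1\in S_2$, $c_2\in S_4$ and $c_4\in S_1$. Each of these three pairs has one
unused color, so $S_3$ excludes at most two of the three unused colors. This
proves the claim.

\step{Case 1.} \emph{Some $c_0\in L$ lies in no pair.}
Apply the claim to $S_1,\dots,S_4$ in $K\setminus\{c_0\}$.

\step{Case 2.} \emph{Some $c_0\in L$ lies in exactly one pair, say
$S_1=\{c_0,s\}$.}
Take $c_1\in L\setminus S_1$. Replace $c_1$ by $s$ wherever it occurs in
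$S_2,S_3,S_4$, and enlarge the resulting sets to pairs in
$K\setminus\{c_0,c_1\}$ if necessary. Apply the claim to these three pairs. If
$c_1$ was in $S_j$, then $c_j\ne s$, so the choice is safe for the original
pairs too.

\step{Case 3.} \emph{Every color of $L$ lies in at least two pairs.}
The sizes of the pairs sum to eight. Hence two colors
$\alpha,\beta\in K\setminus L$ lie in no pair, and some $c_0\in L$ lies in
exactly two, say $S_1$ and $S_2$. By symmetry, the $(c_0,\alpha)$-path from
$x_0$ does not end at $x_1$. Take $c_1=\alpha$, $c_2\in L\setminus S_2$ and
$c_3=\beta$. The only used color that can lie in $S_4$ is $c_2$, and $S_2$ has
at most one unused color. So $S_4$ excludes at most two of the three unused
colors, and we can choose $c_4$.

\medskip
In each case the choice is safe and $c_0$ clashes with no $c_i$. So $G$ has a
coloring, a contradiction.
\end{proof}

\section{Discharging}

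\subsection{Proof of Theorem \ref{thm4}}

Suppose that $G_0$ is a counterexample. Put $k=\Delta(G_0)+2$, and let $G$ be a
$k$-critical subgraph of $G_0$. Give each vertex $v$ of $G$ the charge
$d(v)-4$. The total is negative because $\mad(G_0)<4$. Move charge as follows.

\begin{itemize}
\item[$(R_1)$] A $2$-vertex takes $1$ from each of its neighbors.
\item[$(R_2)$] A $3$-vertex with a rich neighbor takes $1$ from one such
neighbor. Any other $3$-vertex takes $\frac13$ from each of its neighbors.
\end{itemize}

By Lemmas~\ref{two} and \ref{three}, only $5^+$-vertices lose charge. So every
$4^-$-vertex ends with charge $0$. Let $d(v)\ge5$. We check that $v$ loses at
most $d(v)-4$.

If $v$ is rich, it loses at most $1$ to each of at most $d(v)-4$ small
neighbors. If $v$ is not rich and $n_2(v)>0$, then by Lemma~\ref{two} it loses
at most
\[
n_2(v)+\tfrac13 n_3(v)=d(v)-3-\tfrac23 n_3(v)<d(v)-4 .
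\]
Otherwise it loses at most $\frac13 n_3(v)$. This is at most $d(v)-4$ when
$d(v)\ge6$, and also when $d(v)=5$ by Lemma~\ref{five}. No final charge is
negative, a contradiction. \qed

\subsection{Proof of Theorem \ref{thm3}}

This part follows \cite{Hou}. Suppose that $G_0$ is a counterexample. Put
$k=\Delta(G_0)+1$, and let $G$ be a $k$-critical subgraph of $G_0$.

Let $u$ be a $2$-vertex with $N(u)=\{v,w\}$, and color $G-u$. By
Lemma~\ref{basic}, $v$ has two neighbors $x_1,x_2$ of degree at least three.
Suppose that $d(v)=3$. Then $F(v)=C(w)=\{1,2\}$, say, with $vx_i$ colored $i$.
Each $x_i$ sees $i$ and the $k-2$ colors of $C(v)$, and hence nothing else. By
Fact~\ref{swap} we can exchange the colors of $vx_1$ and $vx_2$. For
$j\in C(v)$, the $(1,j)$-path from $w$ then ends at $x_1$, contrary to
Lemma~\ref{basic}.

Thus every neighbor $v$ of a $2$-vertex has $d(v)\ge4$ and
$n_2(v)\le d(v)-2$. Give each vertex $v$ the charge $d(v)-3$, and let each
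$2$-vertex take $\frac12$ from each neighbor. A $2$-vertex ends with $0$, and a
vertex $v$ that pays loses at most $\frac12(d(v)-2)\le d(v)-3$. So the total
charge is nonnegative, contrary to $\mad(G_0)<3$. \qed

\section{Open Problems}

Neither number of colors can be lowered: a cycle needs three colors, and $K_4$,
whose maximum average degree is $3$, needs five. The latter example also shows
that Theorem~\ref{thm3} needs its strict inequality. If Conjecture~\ref{conj}
is true, Theorem~\ref{thm4} does not. We end with two questions that the
lemmas above do not answer.

\begin{problem}
Prove Conjecture~\ref{conj} for $\mad(G)\le4$. This includes the $4$-regular
case, which was settled in \cite{WSW}.
\end{problem}

\begin{problem}
Prove Conjecture~\ref{conj} for $3$-degenerate graphs, for which the bound
$\Delta(G)+5$ is known \cite{ABHK}.
\end{problem}

\begin{thebibliography}{99}

\bibitem{AMR} N. Alon, C. McDiarmid and B. Reed, Acyclic coloring of graphs,
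\emph{Random Structures Algorithms} 2 (1991), 277--288.

\bibitem{ASZ} N. Alon, B. Sudakov and A. Zaks, Acyclic edge colorings of
graphs, \emph{J. Graph Theory} 37 (2001), 157--167.

\bibitem{ABHK} N. Anto, M. Basavaraju, S. M. Hegde and S. Kulamarva, Upper
bounds on the acyclic chromatic index of degenerate graphs, arXiv:2305.01948.

\bibitem{ABK} N. Anto, M. Basavaraju and S. Kulamarva, Acyclic edge coloring of
3-sparse graphs, arXiv:2501.11281.

\bibitem{BC4} M. Basavaraju and L. S. Chandran, Acyclic edge coloring of graphs
with maximum degree 4, arXiv:0801.1744.

\bibitem{BC2} M. Basavaraju and L. S. Chandran, Acyclic edge colorings of
2-degenerate graphs, arXiv:0803.2433.

\bibitem{BC} M. Basavaraju and L. S. Chandran, Acyclic edge coloring of
triangle free planar graphs, arXiv:1007.2282.

\bibitem{F} J. Fiam\v{c}\'{\i}k, The acyclic chromatic class of a graph,
\emph{Math. Slovaca} 28 (1978), 139--145.

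\bibitem{Hou} J. Hou, Acyclic edge coloring of sparse graphs, arXiv:1202.6129.

\bibitem{KLS} L. Kirousis, J. Livieratos and A. Singh, An improvement on the
bound for the acyclic chromatic index, arXiv:2602.14859.

\bibitem{WZ} T. Wang and Y. Zhang, Acyclic edge coloring of graphs,
\emph{Discrete Appl. Math.} 167 (2014), 290--303. Lemma numbers refer to
arXiv:1302.2405.

\bibitem{WSW} W. Wang, Q. Shu and Y. Wang, Every 4-regular graph is acyclically
edge-6-colorable, arXiv:1209.2471.

\bibitem{WS} Y. Wang and P. Sheng, Acyclic edge coloring of sparse graphs,
\emph{Discrete Math.} 312 (2012), 3561--3573.

\end{thebibliography}

\end{document}
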